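# The maximum of a branching Lévy process: arbitrary offspring laws and the exact crossover to the big-jump regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the all-time maximum of a critical or subcritical branching Lévy process. Hou, Jiang, Ren and Song found the tail of $M$ for stable motions, under a tail condition on critical offspring laws and an $L\log L$ condition in the subcritical spectrally negative case. For stable motions with positive jumps, and many other heavy-tailed motions, we find the exact tail for every offspring law. For every spectrally negative motion and every offspring law, we determine $P(M>x)$ within a factor 4 for all $x\ge0$, with exact asymptotics for all subcritical laws. For motions attracted to a stable law without positive jumps, and critical offspring laws in a stable domain of attraction of index greater than one, we give a necessary and sufficient condition for the normalised tail to converge. We compute the limit, including at the boundary of the big-jump regime.

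## 1. Introduction

### 1.1 Setting

A particle starts at $0$ and moves as a Lévy process $\xi$ with Lévy measure $\nu$. After an independent exponential time $\mathbf e$ of mean one it is replaced by $N$ particles, which behave independently in the same way. Throughout,
$$m=EN\le1,\qquad P(N=1)<1,$$
and "every offspring law" means every law with these two properties. The genealogical tree is then finite. Let $M$ be the supremum of all positions visited, and put $u(x)=P(M>x)$. Define
$$F(s)=E(1-s)^N-(1-s),\qquad h(s)=\frac{F(s)}s=1-\sum_{k\ge0}P(N>k)(1-s)^k,$$
$$X=\xi_{\mathbf e},\qquad S=\sup_{t\le \mathbf e}\xi_t,\qquad H(x)=P(S>x),\qquad \bar\nu(x)=\nu((x,\infty)).$$
We write $RV_a$ and $RV_a^0$ for regular variation of index $a$ at infinity and at zero.

Theorems 1 and 2 are proved in a more general model. There $(X,S)$ is any pair of real random variables with $S\ge\max(X,0)$. Each particle carries an independent copy of this pair, independent of the tree. A particle born at $z$ reaches height $z+S$ and has its children at $z+X$. The choice $S=\max(X,0)$ gives branching random walks. In the Lévy model, $H$ can be replaced by $\bar\nu$ in both theorems (Lemma 8).

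### 1.2 Previous results

Let (H) be the condition that either $P(N\ge n)\sim Cn^{-\gamma}$ with $1<\gamma<2$, or $EN^2<\infty$ (and then $\gamma=2$). For $m=1$ it is equivalent to $F(s)\sim C_2s^\gamma$ for some $C_2>0$; see [4, Theorem 8.1.6].

Building on work of Sawyer and Fleischman [19], Lalley and Shao [12] and Profeta [16, 17], Hou, Jiang, Ren and Song [7] proved the following for strictly $\alpha$-stable $\xi$.

* Suppose $\bar\nu(x)=c_+x^{-\alpha}/\alpha$ with $c_+>0$. Then $u\sim\bar\nu/(1-m)$ if $m<1$, and $u\sim(\bar\nu/C_2)^{1/\gamma}$ if $m=1$ and (H) holds.
* Suppose $\xi$ is spectrally negative, $m=1$ and (H) holds. Then $u(x)\sim C_3x^{-\alpha/(\gamma-1)}$, where $C_3$ is expressed through a superprocess.
* Suppose $\xi$ is spectrally negative, $m<1$ and $EN\log^+N<\infty$. Then $u$ is asymptotic to a multiple of an exponential.

For other motions, the best results known to me are these.

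*Heavy tails.* Profeta [18] treats critical laws satisfying (H) with $\gamma<2$. He assumes that the right tail of the motion is regularly varying with index in $(-2,0)$ and dominates the left tail. Maillard [14] gives a one-big-jump criterion for tree-indexed walks and applies it to offspring laws in stable domains of attraction.

*Critical branching with lighter tails.* Centred motions of finite variance were treated in [11, 6]. Lehéricy [13] needs only $H(x)=o(x^{-4})$ when $EN^2<\infty$, and allows dependent displacements. Aurillard and Mourichoux [1] allow $F\in RV^0_\gamma$, $1<\gamma\le2$, for centred integer-valued walks, under a two-sided form of the condition $\theta=0$ in Theorem 2 below. Non-centred motions are treated in [18] under moment conditions.

*Spectrally negative motions and subcritical branching.* General spectrally negative motions are treated in [17] when $EN^3<\infty$. Subcritical walks are treated in [8] under $L\log L$ and exponential moments, and in [5] for stretched exponential steps.

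### 1.3 Results

Define Pruitt's function
$$\mathcal P(x)=E[1\wedge (X/x)^2]+x^{-1}\big|E[X;|X|\le x]\big|.$$

**Theorem 1 (big jumps, any offspring law).** Let $H\in RV_{-\beta}$ with $\beta\ge0$, and put $q(x)=F^{-1}(H(x))$ for large $x$. If
$$\mathcal P(x)=o\big(h(q(x))\big),\tag{1}$$
then $u(x)\sim q(x)$.

Condition (1) always holds if $m<1$. It holds for every offspring law if $E|X|^r<\infty$ for some $r\in(\beta/2,2]$, with $EX=0$ in case $r>1$.

In the Lévy model it suffices to check this moment condition for $\xi_1$.

Let $W_n$ be the random walk with steps distributed as $X$. The next theorem uses the following assumption.

**(D)** There are $\alpha\in(0,2]$, $d\neq0$ and $T\in RV_\alpha$ such that $W_{\lfloor T(x)\rfloor}/x$ converges in law to a variable $Y$ with $Ee^{\lambda Y}=\exp(d\lambda^\alpha)$ for $\lambda\ge0$.

Thus $Y$ is Gaussian or spectrally negative stable ($\alpha>1$, $d>0$), a nonzero constant ($\alpha=1$), or a negative stable variable ($\alpha<1$, $d<0$). In the Lévy model, (D) follows from $\xi_{T(x)}/x\Rightarrow Y$. Indeed, $X$ has characteristic function $1/(1+\Psi)$, where $\Psi$ is the characteristic exponent of $\xi$. For $p>0$ put
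$$\kappa(p)=d\,\frac{\Gamma(p+\alpha)}{\Gamma(p)}.$$

**Theorem 2 (the crossover).** Assume (D), $m=1$ and $F\in RV^0_\gamma$ with $1<\gamma\le2$. Put $p=\alpha/(\gamma-1)$, and define $w\in RV_{-p}$ by $h(w(x))=1/T(x)$ for large $x$.

(a) The ratio $u/w$ has a finite limit $c$ if and only if $H/F(w)$ has a finite limit $\theta$. In that case $c$ is the largest nonnegative root of
$$c^\gamma=\kappa(p)\,c+\theta.\tag{2}$$

(b) If $H$ is regularly varying and $H/F(w)\to\infty$, then $u\sim F^{-1}(H)$.

(c) If $H\in RV_{-\beta}$, $H/F(w)\to0$ and $d<0$, then
$$u(x)\sim\frac{\Gamma(\beta-\alpha)}{|d|\,\Gamma(\beta)}\,T(x)H(x).$$

For example, suppose that $m=1$, $EX=0$, and that $N$ and $X$ have finite positive variances $\sigma_N^2$ and $\sigma_X^2$. Then $x^2u(x)$ has a finite limit if and only if $x^4H(x)$ has a finite limit $b$, and in that case
$$x^2P(M>x)\longrightarrow\frac{3\sigma_X^2+\sqrt{9\sigma_X^4+2b\,\sigma_N^2}}{\sigma_N^2}.$$
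The case $b=0$ gives the constant $6\sigma_X^2/\sigma_N^2$ of [11, 13].

Now let $\xi$ be spectrally negative: it has no positive jumps, and its paths are not almost surely nonincreasing. Let $\psi(\lambda)=\log Ee^{\lambda\xi_1}$, and let $\Phi(y)$ be the largest root of $\psi(\lambda)=y$. Put $\lambda_0=\Phi(1-m)$. Define $v(x)\in(0,1]$ for $x\ge0$, and $I(\lambda)$ for $\lambda>\Phi(0)$, by
$$\int_{v(x)}^1\frac{ds}{s\,\Phi(h(s))}=x,\qquad I(\lambda)=\frac\lambda2\int_\lambda^\infty\frac{\psi''(z)}{z\,\psi'(z)}\,dz.$$

**Theorem 3 (spectrally negative motions, any offspring law).** For every such $\xi$, every offspring law and every $x\ge0$,
$$v(x)\le P(M>x)\le4\,v(x).\tag{3}$$
Moreover, the following hold as $x\to\infty$.

(a) If $\lambda_0>0$, in particular if $m<1$, then $u/v$ converges to a constant in $[1,2]$. Also $e^{\lambda_0x}u(x)$ has a finite limit, which is positive if and only if $EN\log^+N<\infty$.

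(b) If $\lambda_0=0$ and $F\in RV_1^0$, then $u(x)\sim v(x)\exp\{I(\Phi(h(v(x))))\}$. If in addition $\psi\in RV^0_\alpha$, then $u\sim e^{(\alpha-1)/2}v$.

(c) Let $\lambda_0=0$ and $\psi\in RV^0_\alpha$ with $1\le\alpha\le2$, and let $p>0$. Then $u\in RV_{-p}$ if and only if $F\in RV^0_{1+\alpha/p}$. In that case
$$h(u(x))\sim\frac{\Gamma(p+\alpha)}{\Gamma(p)}\,\psi(1/x).$$

In the setting of [7] we obtain the following.

**Corollary 4.** Let $\xi$ be strictly $\alpha$-stable, $0<\alpha<2$.

(i) If $c_+>0$, then for every offspring law $u(x)\sim F^{-1}(c_+x^{-\alpha}/\alpha)$.

(ii) If $\xi$ is spectrally negative with $\psi(\lambda)=C_1\lambda^\alpha$, then Theorem 3 holds with $\Phi(y)=(y/C_1)^{1/\alpha}$. In particular, the constant in [7, Theorem 2] is
$$C_3=\left(\frac{C_1\,\Gamma\big(\frac{\alpha\gamma}{\gamma-1}\big)}{C_2\,\Gamma\big(\frac{\alpha}{\gamma-1}\big)}\right)^{1/(\gamma-1)}.$$

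Part (i) is Theorem 1 with $r\in(\alpha/2,\alpha\wedge1)$. The formula in (ii) is Theorem 3(c) with $h(s)\sim C_2s^{\gamma-1}$.

All these results also hold for $P(M\ge x)$. The asymptotic forms in Theorems 1 and 2 are insensitive to bounded shifts, and in Theorem 3 the function $u$ is continuous.

### 1.4 What is new

Theorem 1 removes all assumptions on the offspring law from [7, Theorem 1]. Theorem 2 extends [7, Theorem 2] to full domains of attraction and makes its constant explicit. To my knowledge, the crossover $0<\theta<\infty$ and the resulting equivalence are new even when all variances are finite. Theorem 3 gives the bound (3) with no assumption on the offspring law. It also removes $L\log L$ from [7, Theorem 3], shows that this condition is necessary for a purely exponential tail, and covers the endpoint $\gamma=1$.

When $\lambda_0=0$ and neither (b) nor (c) applies, Theorem 3 gives only the bound (3). I do not claim that 4 is optimal. By (b), it cannot be replaced by a number smaller than $\sqrt e$.

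The integral equation (5) below appears in [16, 18, 7]. Comparison arguments were used in [12], and a formal substitution of powers into (5) appears as a heuristic in [18]. Lemma 5 makes such substitutions rigorous. The proof of Theorem 3 is modelled on the Liouville–Green (WKB) approximation, with a nonlocal analogue of the Wronskian.

## 2. A comparison principle

Put $p_0=P(N=0)>0$. The function $h$ is nondecreasing and concave, with $h(0)=1-m$ and $h(1)=p_0$. The function $F'$ is nonnegative, nondecreasing and concave. Hence, for $0<s\le1$ and $1\le\lambda\le1/s$,
$$p_0s^2\le F(s)\le sF'(s),\qquad 0\le sF''(s)\le F'(s),\qquad \lambda F(s)\le F(\lambda s)\le\lambda^2F(s).\tag{4}$$

The function $g(s)=s-F(s)=1-E(1-s)^N$ is nondecreasing and concave, with $g(0)=0$. For measurable $f:[0,\infty)\to[0,1]$ define
$$\mathcal Kf(x)=H(x)+E[g(f(x-X));\,S\le x],\qquad x\ge0.$$
Conditioning on the first particle gives
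$$u=\mathcal Ku.\tag{5}$$
The function $u$ is nonincreasing. It tends to $0$ because the tree is finite.

**Lemma 5.** Let $f:[0,\infty)\to(0,1]$ be nonincreasing, and let $x_0\ge0$.

(i) If $\mathcal Kf\ge f$ on $[x_0,\infty)$, then $u(x)\ge f(x+x_0)$ for all $x\ge0$.

(ii) If $\mathcal Kf\le f$ on $[x_0,\infty)$, then there is $x_1\ge 0$ such that $u(x+x_1)\le f(x)$ for all $x\ge0$.

*Proof.* We first prove a maximum principle. Let $f_1,f_2:[0,\infty)\to[0,1]$ be measurable. Suppose that $f_1\le\mathcal Kf_1$ and $\mathcal Kf_2\le f_2$ at every point where $f_1>f_2$. Put $\delta=\sup(f_1-f_2)^+$. Since $g$ is nondecreasing and subadditive, $g(f_1)-g(f_2)\le g(\delta)$ everywhere. Therefore $\delta\le g(\delta)=\delta-F(\delta)$. So $\delta=0$, that is, $f_1\le f_2$.

Next, since $g\le1$, for any $f$ and all $x,y\ge0$,
$$(\mathcal Kf)(x+y)\le H(x)+E[g(f(x+y-X));S\le x]=\mathcal K\big(f(\cdot+y)\big)(x).\tag{6}$$

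For (i), use (6) and apply the maximum principle to $f_1=f(\cdot+x_0)$ and $f_2=u$.

For (ii), choose $x_1$ with $u(x_1)\le f(x_0)$, and take $f_1=u(\cdot+x_1)$ and $f_2=f$. Then $f_1\le f_2$ on $[0,x_0]$. By (5) and (6), $f_1\le\mathcal Kf_1$ everywhere. So the maximum principle applies. ∎

## 3. One-step estimates

A *gauge* is a nonincreasing function $f:[0,\infty)\to(0,1]$ that tends to $0$, is $C^2$ for large $x$, and satisfies
$$x|f'(x)|+x^2|f''(x)|=O(f(x)).$$
For a gauge, $f(x+y)\sim f(x)$ for each fixed $y$. Also, for large $x$, the functions $z\mapsto f(xz)/f(x)$ are bounded in $C_b^2[\frac12,\infty)$. If $f$ is a gauge and $c>0$, then $1\wedge cf$ is a gauge.

Every nonincreasing $f\in RV_{-p}$ that tends to $0$ is asymptotic to a gauge. To see this, take a smooth probability density $k$ supported in $[1,2]$ and set
$$\tilde f(x)=\int k(y)f(xy)\,dy\Big/\int k(y)y^{-p}\,dy,$$
truncated at $1$. Moving derivatives onto $k$ and using the uniform convergence theorem gives
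$$\tilde f\sim f,\qquad x\tilde f'/\tilde f\to-p,\qquad x^2\tilde f''/\tilde f\to p(p+1).$$
If $p>0$, every $f\in RV_{-p}$ is asymptotic to a nonincreasing function, and $f(xz)/f(x)\to z^{-p}$ uniformly on $[\frac12,\infty)$ [4, Theorems 1.5.2 and 1.5.3]. So in this case
$$\tilde f(xz)/\tilde f(x)\to z^{-p}\quad\text{in }C^2_b[\tfrac12,\infty).\tag{7}$$

We decompose
$$\mathcal Kf-f=\Delta f-\mathcal Nf+Bf,\tag{8}$$
where
$$\begin{aligned}\Delta f(x)&=E[f(x-X);X\le x/2]-f(x),\\ \mathcal Nf(x)&=E[F(f(x-X));X\le x/2],\\ Bf(x)&=\mathcal Kf(x)-E[g(f(x-X));X\le x/2].\end{aligned}$$
These terms account for the motion, the branching and the big jumps, respectively.

**Lemma 6.** Let $f:[0,\infty)\to[0,1]$ be nonincreasing and tend to $0$.

(i) If $f$ is a gauge or is regularly varying, then $\mathcal Nf\sim F(f)$.

(ii) For $0<\eta<1/2$,
$$(1-f(x/2))H(x)\le Bf(x)\le H((1-\eta)x)+f(\eta x)H(x/2).\tag{9}$$
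Consequently, if $R$ is regularly varying and $H/R\to\theta\in[0,\infty)$, then $Bf/R\to\theta$.

*Proof.* (i) The ratio $f(x-X)/f(x)$ tends to $1$ almost surely, and it is uniformly bounded on $\{X\le x/2\}$. By (4), the same holds for $F(f(x-X))/F(f(x))$. Apply dominated convergence.

(ii) We have
$$Bf(x)=H(x)-E[g(f(x-X));X\le \tfrac x2,\,S>x]+E[g(f(x-X));X>\tfrac x2,\,S\le x].$$
The first expectation lies between $0$ and $f(x/2)H(x)$. In the second, the event $\{S>(1-\eta)x\}$ contributes at most $H((1-\eta)x)-H(x)$. On the remaining event, $x-X\ge\eta x$ and $S>x/2$. This proves (9). For the last assertion, divide by $R(x)$, let $x\to\infty$, and then let $\eta\downarrow0$. ∎

**Lemma 7.** (i) If $f$ is a gauge, then $\Delta f=O(f\mathcal P)$.

(ii) Under (D), $T\mathcal P$ is bounded at infinity. If $f$ is a gauge satisfying (7) with $p>0$, then $T\,\Delta f/f\to\kappa(p)$.

(iii) Assume (D). Let $w\in RV_{-p}$ with $p>0$, and let $f:[0,\infty)\to[0,1]$ be nonincreasing with $f/w\to c\in[0,\infty)$. Let $k$ be a smooth probability density supported in $[1,2]$, and put $\mu_k=\int k(y)y^{-p-\alpha}dy$. Then
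$$\frac{T(x)}{w(x)}\int k(y)\,\Delta f(xy)\,dy\longrightarrow c\,\kappa(p)\,\mu_k.$$

*Proof.* For $\chi\in C_b^2[\frac12,\infty)$ put
$$D_x\chi=E[\chi(1-X/x);X\le x/2]-\chi(1).$$
By Taylor's formula, the function
$$\hat\chi(y)=\chi(1-y)1_{\{y\le1/2\}}-\chi(1)+\chi'(1)\,y\,1_{\{|y|\le1\}}$$
satisfies $|\hat\chi(y)|\le C\|\chi\|_{C_b^2}(1\wedge y^2)$. Hence
$$|D_x\chi|\le C\|\chi\|_{C^2_b}\,\mathcal P(x).\tag{10}$$
Taking $\chi(z)=f(xz)/f(x)$ proves (i).

Assume (D). Let $(b_Y,\sigma_Y^2,\nu_Y)$ be the Lévy triplet of $Y$, with truncation at $1$. The measure $\nu_Y$ has no atoms and vanishes on $(0,\infty)$. The classical convergence criterion for i.i.d. arrays [9, Chapter 15] gives $T(x)E[X/x;|X|\le x]\to b_Y$ and the weak convergence of finite measures
$$T(x)(1\wedge y^2)\,P(X/x\in dy)\longrightarrow\sigma_Y^2\,\delta_0(dy)+(1\wedge y^2)\,\nu_Y(dy).$$
In particular, $T\mathcal P$ is bounded and $T(x)P(X>x/2)\to0$.

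The function $\hat\chi(y)/(1\wedge y^2)$, with value $\chi''(1)/2$ at $0$, is bounded and is continuous off $\{-1,\frac12,1\}$. Therefore $T(x)D_x\chi\to\mathcal A\chi(1)$, where $\mathcal A$ is the generator of the Lévy process whose law at time one is that of $-Y$. By (10) it follows that
$$\chi_x\to\chi\text{ in }C_b^2[\tfrac12,\infty)\quad\Longrightarrow\quad T(x)D_x\chi_x\to\mathcal A\chi(1).\tag{11}$$
Now $\mathcal Ae^{-\lambda z}=d\lambda^\alpha e^{-\lambda z}$ and $z^{-p}=\Gamma(p)^{-1}\int_0^\infty\lambda^{p-1}e^{-\lambda z}\,d\lambda$. Fubini's theorem gives $\mathcal Az^{-p}=\kappa(p)z^{-p-\alpha}$. With (7) and (11), this proves (ii).

For (iii), take
$$\chi_x(z)=\frac1{w(x)}\int k(y)f\big(x(y+z-1)\big)\,dy.$$
We have $f(xz)/w(x)\to cz^{-p}$ uniformly on $[\frac12,\infty)$, and derivatives of $\chi_x$ can be moved onto $k$. So $\chi_x(z)\to c\int k(y)(y+z-1)^{-p}dy$ in $C_b^2[\frac12,\infty)$. By (11), $T(x)D_x\chi_x\to c\kappa(p)\mu_k$.

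Finally, $w(x)D_x\chi_x$ and $\int k(y)\Delta f(xy)dy$ differ only in the level at which $X$ is truncated. The difference is at most $f(x/2)P(X>x/2)=o(w(x)/T(x))$. ∎

The next lemma is a standard one-big-jump estimate, in the form we need.

**Lemma 8.** In the Lévy model, let $R\in RV_{-\beta}$ tend to $0$, and let $\theta\in[0,\infty)$. Then $H/R\to\theta$ if and only if $\bar\nu/R\to\theta$. In particular, if one of $H$ and $\bar\nu$ is regularly varying, then $H\sim\bar\nu$.

*Proof.* Write $\xi=\xi'+\xi''$, where $\xi''$ is the sum of the jumps larger than $1$. Fix $\eta\in(0,1/2)$.

If a jump larger than $(1+\eta)x$ occurs before $\mathbf e$ and $\inf_{t\le\mathbf e}\xi'_t\ge-\eta x$, then $S>x$. Conditioning on $(\mathbf e,\xi')$ gives
$$H(x)\ge(1-o(1))\,\bar\nu((1+\eta)x).$$
So either hypothesis implies $\bar\nu=O(R)$.

The variable $S'=\sup_{t\le\mathbf e}\xi'_t$ has an exponentially bounded tail, because $e^{\lambda\xi'_t-t}$ is a supermartingale for small $\lambda>0$. Write $\xi''_{\mathbf e}=U_1+\dots+U_K$, where $K$ is geometric and independent of the i.i.d. jumps $U_i$. If $S>x$, then one of the following occurs:

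* $S'>\eta x$;
* some $U_i$ exceeds $(1-2\eta)x$;
* two of the $U_i$ exceed $\eta x/K$.

By Potter's bounds, $P(U_1>\eta x/n)\le Cn^{\beta+1}R(x)$ for all $n\ge1$ and large $x$. So the third event has probability at most $C^2E[K^{2\beta+4}]R(x)^2$. Thus
$$H(x)\le\bar\nu((1-2\eta)x)+o(R(x)).$$
Let $\eta\downarrow0$ in the two bounds. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $G=F^{-1}$. With $y=F(s)$, (4) gives
$$yG'(y)=\frac{F(s)}{F'(s)}\le G(y),\qquad y^2|G''(y)|=\frac{F(s)^2F''(s)}{F'(s)^3}\le G(y).$$
Choose a gauge $\tilde H\sim H$. By these bounds, $\tilde q=G(\tilde H\wedge p_0)$ is a gauge and $\tilde q\sim q$.

Let $c>0$ and $f=1\wedge c\tilde q$. Lemma 7(i) and (1) give $\Delta f=o(q\,h(q))=o(H)$. By (8) and Lemma 6,
$$\mathcal Kf-f=(1+o(1))H-(1+o(1))F(c\tilde q).$$
By (4), $F(c\tilde q)\ge c\tilde H$ eventually if $c>1$, and $F(c\tilde q)\le c\tilde H$ eventually if $c<1$. So $\mathcal Kf-f$ is eventually negative in the first case and eventually positive in the second. Lemma 5 gives $\limsup u/q\le c$ for all $c>1$, and $\liminf u/q\ge c$ for all $c<1$. Hence $u\sim q$.

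If $m<1$, then $h\ge1-m$ while $\mathcal P\to0$, so (1) holds. Under the moment condition, $\mathcal P(x)\le2x^{-r}E|X|^r$. By (4), $h(q)=H/q\ge\sqrt{p_0H}$. Since $r>\beta/2$, (1) follows. ∎

**Proof of Theorem 2.** Replace $w$ by an asymptotically equivalent gauge satisfying (7). Put $R=F(w)$. Then $R\sim w/T$ and $R\in RV_{-p-\alpha}$.

*(a), sufficiency.* Suppose $H/R\to\theta<\infty$. For $c>0$ and $f=1\wedge cw$, (8) and Lemmas 6 and 7(ii) give
$$\frac{\mathcal Kf-f}{R}\longrightarrow\kappa(p)c-c^\gamma+\theta.$$
The limit is strictly concave in $c$, is nonnegative at $0$, and tends to $-\infty$. Let $c_*$ be its largest nonnegative zero. The limit is then positive on $(0,c_*)$ and negative on $(c_*,\infty)$. Lemma 5 gives $u/w\to c_*$.

*(a), necessity.* Suppose $u/w\to c<\infty$, and put $\theta=c^\gamma-\kappa(p)c$. We have $\mathcal Nu/R\to c^\gamma$. This follows from Lemma 6(i) if $c>0$, and from $\mathcal Nu(x)\le F(u(x/2))$ if $c=0$.

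By (5) and (8), $Bu=\mathcal Nu-\Delta u$. Let $k$ be a smooth probability density supported in $[1,1+\eta]$, with $0<\eta<1/2$. Lemma 7(iii) gives
$$\frac1{R(x)}\int k(y)\,Bu(xy)\,dy\longrightarrow\theta\mu_k.$$
By (9), the integral is at least $(1-o(1))H((1+\eta)x)$. Hence $H=O(R)$. By (9) again, the integral is then at most $H((1-\eta)x)+o(R(x))$. Therefore
$$\theta\mu_k(1-\eta)^{p+\alpha}\le\liminf H/R\le\limsup H/R\le\theta\mu_k(1+\eta)^{p+\alpha}.$$
As $\eta\downarrow0$ we have $\mu_k\to1$, so $H/R\to\theta$.

*(b).* Here $q/w\to\infty$ by (4). Since $h$ is increasing and regularly varying with positive index, $T\,h(q)\sim h(q)/h(w)\to\infty$. As $T\mathcal P$ is bounded, (1) holds and Theorem 1 applies.

*(c).* Here $TH=o(w)$, so $\beta-\alpha\ge p>0$. Choose a gauge $w_1\sim TH$ satisfying (7) with exponent $\beta-\alpha$. For $c>0$,
$$F(cw_1)/H\sim c\,h(cw_1)/h(w)\to0.$$
So $f=1\wedge cw_1$ satisfies $(\mathcal Kf-f)/H\to\kappa(\beta-\alpha)c+1$. Since $\kappa(\beta-\alpha)<0$, Lemma 5 gives $u/w_1\to1/|\kappa(\beta-\alpha)|$. ∎

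## 5. Proof of Theorem 3

### 5.1 Preliminaries

Write
$$\psi(\lambda)=b\lambda+\frac{\sigma^2}2\lambda^2+\int_0^\infty\big(e^{-\lambda y}-1+\lambda y1_{\{y\le1\}}\big)\,\Pi(dy).$$
The derivative $\psi'$ is nondecreasing and concave on $(0,\infty)$, and positive on $(\Phi(0),\infty)$. For $\lambda>\Phi(0)$, concavity gives
$$0\le\psi(\lambda)=\int_0^\lambda\psi'(z)\,dz\le\lambda\psi'(\lambda)-\tfrac12\lambda^2\psi''(\lambda).$$
Hence $\lambda\psi''(\lambda)\le2\psi'(\lambda)$. By concavity again, $\psi'(\lambda y)\le(2y-1)\psi'(\lambda)$ for $y\ge1$. Integration by parts now gives
$$0\le I(\lambda)=\frac12\int_1^\infty\log\frac{\psi'(\lambda y)}{\psi'(\lambda)}\,\frac{dy}{y^2}\le\frac12\int_1^\infty\frac{\log(2y-1)}{y^2}\,dy=\log2.\tag{12}$$

Let $\tau_z=\inf\{t:\xi_t>z\}$. Then $\xi_{\tau_z}=z$ on $\{\tau_z<\infty\}$, and
$$E[e^{-y\tau_z};\tau_z<\infty]=e^{-\Phi(y)z},\qquad y,z\ge0;\tag{13}$$
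see [3, Chapter VII]. In particular $H(x)=e^{-\Phi(1)x}$, so $u>0$ and $u(0)=1$.

**Regularity of $u$.** We use Neveu's first-passage construction [15]. Stop each line of descent when it first passes above $x$, and let $Z_x$ be the number of stopped particles. All of them are located at $x$. Since the tree is finite, $x\mapsto Z_x$ is a right-continuous step function with finitely many jumps. By the branching property at stopping lines (see [15, 10]), $Z$ is a continuous-time Galton–Watson process. It starts from $1$ and dies out, and $u(x)=P(Z_x>0)$.

The backward equation [2, Chapter III] gives
$$u'=-A(u),\qquad A(s)=\hat c\,\big(E(1-s)^{\hat N}-(1-s)\big),$$
for some finite rate $\hat c$ and some offspring variable $\hat N$ of mean at most one. The function $A$ is convex and is smooth on $(0,1]$, with $A(0)=0$ and $0\le A'\le\hat c$. Consequently $u$ is smooth on $[0,\infty)$, its first two derivatives are bounded, and
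$$a(x):=-u'(x)/u(x)=A(u(x))/u(x)$$
is nonincreasing.

**The equation for $u$.** The generator of $-\xi$ is
$$\mathcal Lf(x)=-bf'(x)+\frac{\sigma^2}2f''(x)+\int_0^\infty\big(f(x+y)-f(x)-yf'(x)1_{\{y\le1\}}\big)\Pi(dy).$$
For $x>0$ and $\zeta=t\wedge\tau_{x/2}$, the Markov property gives
$$u(x)=E\Big[e^{-\zeta}u(x-\xi_\zeta)+\int_0^\zeta e^{-s}g(u(x-\xi_s))\,ds\Big].$$
Apply Dynkin's formula, divide by $t$ and let $t\downarrow0$. This yields
$$\mathcal Lu=F(u)=h(u)\,u\quad\text{on }(0,\infty).\tag{14}$$

On $\{\tau_z=\infty\}$ we have $\xi_t\to-\infty$ almost surely, and $u$ vanishes at infinity. Optional stopping of the bounded Feynman–Kac martingale associated with (14) therefore gives the representation used in [6, 7]:
$$u(x+z)=u(x)\,E\Big[\exp\Big(-\int_0^{\tau_z}h\big(u(x+z-\xi_s)\big)\,ds\Big);\tau_z<\infty\Big].$$
Put $\phi(x)=\Phi(h(u(x)))$. This function is smooth and nonincreasing, and tends to $\lambda_0$. The integrand above lies between $1-m$ and $h(u(x))$. So (13) gives
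$$e^{-\phi(x)z}\le\frac{u(x+z)}{u(x)}\le e^{-\lambda_0z}\quad(z\ge0),\qquad\lambda_0\le a(x)\le\phi(x).\tag{15}$$

If $h$ is constant, that is, if $N\le1$, then $u=v=e^{-\lambda_0x}$ with $\lambda_0>0$, and the theorem is immediate. From now on $h$ is strictly increasing, so $\phi>\lambda_0$.

### 5.2 An exact identity

For $\lambda>0$ define
$$J(\lambda,x)=b\,u(x)+\frac{\sigma^2}2\big(\lambda u(x)-u'(x)\big)+\int_0^\infty\Pi(dy)\int_0^y\big(u(x)1_{\{y\le1\}}-e^{-\lambda(y-z)}u(x+z)\big)\,dz.$$
The inner integral and its first partial derivatives are $O(1\wedge y^2)$, locally uniformly in $(\lambda,x)$. So $J$ is $C^1$. Since
$$\int_0^ye^{-\lambda(y-z)}(u'+\lambda u)(x+z)\,dz=u(x+y)-e^{-\lambda y}u(x),$$
differentiation gives
$$\partial_xJ+\lambda J=\psi(\lambda)u-\mathcal Lu,\tag{16}$$
$$\partial_\lambda J=\frac{\sigma^2}2u(x)+\int_0^\infty\Pi(dy)\int_0^y(y-z)e^{-\lambda(y-z)}u(x+z)\,dz.\tag{17}$$
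Put
$$j(x)=\frac{J(\phi(x),x)}{u(x)},\qquad\ell(x)=\frac{\partial_\lambda J(\phi(x),x)}{u(x)}.$$

If $u$ is replaced by $e^{-\mu x}$ with $\mu\ge0$, a direct computation turns $J/u$ into $(\psi(\lambda)-\psi(\mu))/(\lambda-\mu)$. When $\mu=\lambda$, this is read as $\psi'(\lambda)$, and $\partial_\lambda J/u$ becomes $\psi''(\lambda)/2$.

Now $J/u$ is nondecreasing in $a(x)$ and nonincreasing in the ratios $u(x+z)/u(x)$, while $\partial_\lambda J/u$ is nondecreasing in these ratios. Hence (15) implies
$$\frac{\psi'(\phi)}2\le\frac{\psi(\phi)-\psi(\lambda_0)}{\phi-\lambda_0}\le j\le\psi'(\phi),\qquad\ell\ge\frac{\psi''(\phi)}2.\tag{18}$$
The first inequality holds because $\psi'$ is concave and nonnegative on $(\lambda_0,\phi]$. Therefore
$$\rho:=\log\frac{\psi'(\phi)}j\in[0,\log2],\qquad\omega:=\phi\Big(\frac\ell j-\frac{\psi''(\phi)}{2\psi'(\phi)}\Big)\ge0.\tag{19}$$

By (14), the right side of (16) vanishes at $\lambda=\phi(x)$. Thus $(\log j)'=a-\phi+\phi'\ell/j$. Equivalently,
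$$\phi-a=\rho'-\phi'\Big(\frac{\psi''(\phi)}{2\psi'(\phi)}-\frac\omega\phi\Big).$$
Divide by $\phi$ and integrate. Use $(I(\lambda)/\lambda)'=-\psi''(\lambda)/(2\lambda\psi'(\lambda))$, and integrate $\rho'/\phi$ by parts. With the nondecreasing function $L=1/\phi$, we obtain
$$D(x):=\int_0^x\Big(1-\frac{a(y)}{\phi(y)}\Big)dy=\Big[\big(\rho+I(\phi)\big)L\Big]_0^x-\int_0^x(\rho+\omega)\,dL.\tag{20}$$

### 5.3 Proof of (3)

Let $V(s)=\int_s^1dy/(y\,\Phi(h(y)))$. Then $V(v(x))=x$, $(V\circ u)'=a/\phi$ and $V(u(0))=0$. Hence
$$D(x)=V(v(x))-V(u(x))=\int_{v(x)}^{u(x)}\frac{ds}{s\,\Phi(h(s))}.$$
By (15), $D\ge0$, so $u\ge v$. Put $\tilde\phi=\Phi(h(v))\le\phi$. Monotonicity of $\Phi\circ h$ gives
$$\tilde\phi\,D\le\log(u/v)\le\phi\,D.\tag{21}$$
By (12), (19) and (20),
$$\phi D\le\rho+I(\phi)\le\log4.\tag{22}$$
This proves (3).

In cases (a) and (b), $h$ is slowly varying at $0$. So is $\Phi\circ h$, because $\Phi$ is nonnegative, increasing and concave. Then (3) gives $\tilde\phi\sim\phi$, and (21) and (22) yield
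$$\log(u/v)=\phi D+o(1).\tag{23}$$

### 5.4 Proof of (a)

The function $D$ is nondecreasing by (15) and is bounded by $\lambda_0^{-1}\log4$. So $D$ converges, and by (23) so does $u/v$. Since $\psi'(\lambda_0)>0$, (18) shows that $\rho\to0$. By (12) and (22), the limit of $u/v$ lies in $[1,2]$.

The definition of $v$ gives
$$\log\big(e^{\lambda_0x}v(x)\big)=-\int_{v(x)}^1\Big(1-\frac{\lambda_0}{\Phi(h(s))}\Big)\frac{ds}s.$$
The integrand is nonnegative, so $e^{\lambda_0x}v(x)$ has a finite limit. The right derivative of $\Phi$ at $h(0)$ is $1/\psi'(\lambda_0)\in(0,\infty)$. Hence the limit is positive if and only if
$$\int_0^1\frac{h(s)-h(0)}s\,ds=\sum_{k\ge1}P(N>k)\Big(1+\frac12+\dots+\frac1k\Big)$$
is finite. This is equivalent to $EN\log^+N<\infty$.

### 5.5 Proof of (b)

We show that $\rho$ and $\omega$ tend to $0$.

Fix $K\ge1$. Since $v'=-\tilde\phi v$, we have $e^{-K}v(x)\le v(x+z)\le v(x)$ for $0\le z\le K/\phi(x)$. By slow variation, $\tilde\phi(x+z)\sim\phi(x)$ uniformly in this range. Therefore
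$$\log\frac{v(x)}{v(x+K/\phi(x))}\to K.$$
Since $a$ is nonincreasing, (3) gives
$$\frac{K\,a(x)}{\phi(x)}\ge\log\frac{u(x)}{u(x+K/\phi(x))}\ge K-\log4-o(1).$$
As $K$ is arbitrary and $a\le\phi$, we get $a\sim\phi\sim\tilde\phi$. It follows that $a(x+z)\sim\phi(x)$ uniformly for $0\le z\le K/\phi(x)$.

For larger $z$, monotonicity gives $u(x+z)/u(x)\le e^{-K}+o(1)$. Letting $K\to\infty$, we find a function $\varepsilon(x)\to0$ such that, writing $\phi=\phi(x)$,
$$0\le\phi-a\le\varepsilon\phi,\qquad0\le\frac{u(x+z)}{u(x)}-e^{-\phi z}\le\varepsilon\,(1\wedge\phi z)\quad\text{for all }z\ge0.$$

Put $Q=\sigma^2\phi^2+\int(1\wedge\phi y)^2\,\Pi(dy)$. Insert the last bounds into the definition of $J$ and into (17), and use
$$\int_0^ye^{-\phi z}dz\le\frac{1\wedge\phi y}\phi,\qquad\int_0^yze^{-\phi z}dz\le\frac{(1\wedge\phi y)^2}{\phi^2}.$$
This gives
$$0\le\psi'(\phi)-j\le\varepsilon Q/\phi,\qquad0\le\ell-\psi''(\phi)/2\le\varepsilon Q/\phi^2.$$
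Since $1-e^{-z}-ze^{-z}\ge(1\wedge z)^2/4$ for $z\ge0$, we also have
$$\phi\psi'(\phi)\ge\phi\psi'(\phi)-\psi(\phi)=\frac{\sigma^2\phi^2}2+\int\big(1-e^{-\phi y}-\phi ye^{-\phi y}\big)\Pi(dy)\ge\frac Q4.$$
Thus $1-j/\psi'(\phi)\le4\varepsilon$, so $\rho\to0$. Using $j\ge\psi'(\phi)/2$ and $\phi\psi''(\phi)\le2\psi'(\phi)$, we get
$$\omega=\frac{\phi\,(\ell-\psi''(\phi)/2)}j+\frac{\phi\psi''(\phi)}{2\psi'(\phi)}(e^\rho-1)\le8\varepsilon+e^\rho-1\longrightarrow0.$$

Since $\lambda_0=0$, we have $L\to\infty$. Dividing (20) by $L(x)$ gives $\phi D=I(\phi)+o(1)$. Moreover,
$$|\lambda I'(\lambda)|=\Big|I(\lambda)-\frac{\lambda\psi''(\lambda)}{2\psi'(\lambda)}\Big|\le1,$$
so $I(\phi)-I(\tilde\phi)\to0$. By (23), $u\sim v\,e^{I(\tilde\phi)}$, which is the first claim.

If $\psi\in RV_\alpha^0$, then $\psi'\in RV^0_{\alpha-1}$ by the monotone density theorem. Dominated convergence in (12) gives $I(0+)=(\alpha-1)/2$. This proves the second claim.

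### 5.6 Proof of (c)

Put $T(x)=1/\psi(1/x)$. For all $\lambda\ge0$,
$$E\exp(\lambda\xi_{T(x)}/x)=\exp\big(\psi(\lambda/x)/\psi(1/x)\big)\to e^{\lambda^\alpha}.$$
So (D) holds with $d=1$. Recall that $H$ decays exponentially.

If $F\in RV^0_{1+\alpha/p}$, then $1+\alpha/p\le2$ by (4), and Theorem 2(a) applies with $\theta=0$. It gives $u\in RV_{-p}$ and $h(u)\sim\kappa(p)/T$, which is the stated formula.

Conversely, suppose $u\in RV_{-p}$. By (5), (8) and Lemma 6,
$$(1+o(1))F(u)=\Delta u+o(u/T).$$
Apply Lemma 7(iii) with $f=w=u$ and with $k$ supported in $[1,1+\eta]$. This gives
$$\int k(y)F(u(xy))\,dy\sim\kappa(p)\,\mu_k\,u(x)/T(x).$$
The integral lies between $F(u((1+\eta)x))$ and $F(u(x))$. Letting $\eta\downarrow0$, we obtain $h(u)\sim\kappa(p)/T$.

The function $u$ is continuous and regularly varying, so its generalised inverse $u^{-1}$ lies in $RV^0_{-1/p}$ and satisfies $u(u^{-1}(s))=s$. Hence $h(s)\sim\kappa(p)/T(u^{-1}(s))$, which belongs to $RV^0_{\alpha/p}$. Thus $F\in RV^0_{1+\alpha/p}$. This completes the proof of Theorem 3. ∎
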